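\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact discrete breathers in an infinite free-standing graphane sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Discrete breathers (DBs) in graphane are known from simulations of small periodic cells, where they are only approximately periodic in time. Here exactly periodic DBs are proved to exist in an infinite, tension-free sheet whose atoms move in three dimensions. The C--H bonds are of Morse type, and the rest of the energy is a general stable, rotation-invariant many-body potential with exponentially decaying interactions. For any masses and any nonresonant frequency in the phonon gap, a DB exists if the bond lengths are coupled weakly enough to the other coordinates. The same holds for finite clusters of DBs. The oscillation is exponentially localized, the static strain is square summable, and the frequency follows the Morse law up to a controlled error. The coupling need not be weak if the bonds are stiff enough. Flexural phonons, which fall outside earlier existence proofs, are handled by minimizing a reduced action over compatible strains.
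\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers (DBs) are time-periodic, spatially localized motions of nonlinear lattices without defects \cite{ST,FG}. They have been reported in many crystals, mostly on the basis of atomistic simulations \cite{Review}.

Graphane is one of the best documented cases. After a molecular dynamics study \cite{Liu}, Chechin, Dmitriev, Lobzenko and Ryabov \cite{CDLR} examined it by density functional theory (DFT). They found a mode in which one hydrogen atom vibrates normal to the sheet, with a frequency that crosses the whole phonon gap and is well fitted by a Morse oscillator. Later work refined these modes \cite{CL} and applied DFT to strained graphene \cite{Lob}. The cell of Ref.~\cite{CDLR} contains 32 CH units, and the computed modes are not exactly periodic. Such a cell cannot bend on long scales. The simulations therefore leave open whether an infinite sheet carries a DB that never radiates.

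Existence proofs began with MacKay and Aubry \cite{MA}, who treated weakly coupled oscillators with an on-site potential. Acoustic phonons add a difficulty, because the time average of a DB resonates with them and produces a long-range static deformation. Livi, Spicci and MacKay \cite{LSM} dealt with this in diatomic chains. The closest earlier result is Aubry's theorem for molecular crystals \cite{Aubry,AK}. It assumes a harmonic acoustic lattice and nonvanishing sound velocities. The variational proof of Ref.~\cite{AKK} concerns convex potentials and frequencies above the spectrum.

A free sheet meets none of these conditions. Rotation invariance makes the energy anharmonic and nonconvex, and the flexural branch has zero sound velocity. Moreover, a bump of width $N$ and slope $\eta$ has bending energy of order $\eta^2$ but stretching energy of order $\eta^4N^2$. The anharmonic energy is thus not controlled by the harmonic energy, however small the latter is. The stability assumption in the theory of static defects \cite{EOS,OO} also excludes such a branch.

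The aim of this study is to prove that exact DBs exist nevertheless. To my knowledge, no such proof has been published for a free two-dimensional crystal with rotation-invariant forces. The oscillating part is obtained by continuation, as in Refs.~\cite{MA,LSM,Aubry}, and the static part by minimization. The latter step draws on several known ideas: strains as unknowns \cite{Ciarlet}, deformation measured modulo local rigid motions \cite{SS}, subtraction of the linear part of the energy \cite{EOS}, and the augmented Lagrangian \cite{Hestenes}.

Section~\ref{Model} describes the model. The theorems are stated and proved in Sec.~\ref{Results}, discussed in Sec.~\ref{Discussion}, and summarized in Sec.~\ref{Conclusions}.

\section{Model details}
\label{Model}

The cells of chair graphane are labeled by the points $\ell$ of a triangular lattice in the plane $z=0$, with basis $b_1,b_2$. Each cell contains two CH units, $j=(\ell,\pm)$. A unit has center of mass $c_j\in\mathbb R^3$, bond length $r_j$ and unit bond direction $n_j$. In the reference state
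\[
c_{\ell,+}=\ell,\qquad c_{\ell,-}=\ell+d,\qquad n_{\ell,\pm}=\pm e_z,\qquad r_j=r_0,
\]
where $d=(d_1,0,d_3)$ and $d_1>0$. Let $M$ and $m$ be the total and reduced masses of a unit. The kinetic energy of a unit and the potential energy are
\begin{gather}
T_j=\tfrac12M|\dot c_j|^2+\tfrac12m\big(\dot r_j^2+r_j^2|\dot n_j|^2\big),\\
E=\sum_jU(r_j-r_0)+\sum_\ell(\Phi_\ell+\varepsilon\Psi_\ell),\qquad U(s)=D(1-e^{-as})^2. \label{E}
\end{gather}
Here $\Phi_\ell$ depends on centers and directions only, while $\Psi_\ell$ also depends on bond lengths. Both are the same for all cells, up to lattice translation.

Each of $\Phi_\ell,\Psi_\ell$ is a sum over $R=1,2,\dots$ of smooth terms invariant under rigid motions. The $R$th term involves the cells within distance $R$ of $\ell$. Its derivatives of each order $n\ge0$ are bounded by $C_ne^{-\sigma R}$, with $\sigma>0$, when the bond lengths stay in a compact subset of $(0,\infty)$. Every term of $\Psi_\ell$ vanishes when all $r_j=r_0$ and has zero gradient in the reference state.

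The splitting (\ref{E}) is not a restriction in itself. Given a cell energy of this class with the reference state as an equilibrium, define $\Phi_\ell$ by setting all $r_j=r_0$. Subtract $\Phi_\ell$, the Morse terms and the terms linear in $r_j-r_0$, and call the remainder $\varepsilon\Psi_\ell$. The linear terms cancel in the sum over cells.

The \emph{rigid-bond lattice} has $r_j\equiv r_0$ and energy $\sum\Phi_\ell$. Its highest phonon frequency is denoted by $\omega_{\rm L}$. It is assumed to be stable in the following sense.

\textbf{(H1)} Its dynamical matrix is positive definite for every wave vector $k\ne0$ in the Brillouin zone.

\textbf{(H2)} Apply a small uniform in-plane strain $S$ and a small periodic shift $p\in\mathbb R^7$ of $c_{\ell,-}$ and $n_{\ell,\pm}$. Then roll the sheet onto a cylinder with small curvature tensor $B$, $\det B=0$. The energy per cell rises by at least a positive constant times $|S|^2+|p|^2+|B|^2$.

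For a sheet with inversion symmetry, such as graphane, (H2) amounts to equilibrium at zero stress with positive optical frequencies at $k=0$, positive elastic moduli and positive bending rigidity. Both hypotheses follow from the same properties of the full crystal, since freezing the bonds only restricts the energy. DFT phonon spectra and elastic moduli of graphane are given in Ref.~\cite{Cadelano}.

Put $\omega_0=a\sqrt{2D/m}$. If $\omega_{\rm L}<\omega_0$, the phonon gap of (\ref{E}) tends to $(\omega_{\rm L},\omega_0)$ as $\varepsilon\to0$. For $0<\omega<\omega_0$ an isolated bond has the periodic motion
\begin{equation}
s^*(\varphi)=\frac1a\ln\frac{1-\kappa\cos\varphi}{1-\kappa^2},\qquad \varphi=\omega t,\qquad \kappa=\sqrt{1-\omega^2/\omega_0^2}. \label{morse}
\end{equation}

Static deformations will be described by strains. To each cell of a rigid-bond configuration attach the rigid motion $g_\ell:X\mapsto Y_\ell+F_\ell X$, with $F_\ell\in SO(3)$, such that
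\begin{equation}
c_{\ell,\pm}=g_\ell(P_{\ell,\pm}),\qquad n_{\ell,\pm}=F_\ell\,\nu_\pm(\theta_{\ell,\pm}),\qquad \nu_\pm(\theta)=\big(\theta,\pm\sqrt{1-|\theta|^2}\big). \label{frame}
\end{equation}
Here $P_{\ell,+}=0$, $\theta_{\ell,+}=0$, $P_{\ell,-}=d+(q_1,0,q_2)$ and $\theta_{\ell,-}=(q_3,q_4)$. For a slightly deformed cell this determines $g_\ell$ and a small $q=q_\ell\in\mathbb R^4$ uniquely. Neighboring cells are related by the links
\[
h_{\ell,i}=g_\ell^{-1}g_{\ell+b_i}:\ X\mapsto b_i+u_{\ell,i}+\exp(\vartheta_{\ell,i}\times)X,\qquad i=1,2.
\]
The \emph{strain} is the field $x_\ell=(q_\ell,u_{\ell,1},\vartheta_{\ell,1},u_{\ell,2},\vartheta_{\ell,2})\in\mathbb R^{16}$, and $\|x\|^2=\sum_\ell|x_\ell|^2$. It includes the curvature of the sheet. It is \emph{compatible}, meaning that
\begin{equation}
h_{\ell,1}h_{\ell+b_1,2}=h_{\ell,2}h_{\ell+b_2,1}\quad\text{for all }\ell. \label{compat}
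\end{equation}
We write this as $Z_\ell(x)=0$, where $Z_\ell\in\mathbb R^6$ consists of the rotation vector and translation of the quotient of the two sides. Conversely, (\ref{compat}) makes products of links independent of the path. A compatible field therefore determines a configuration up to one rigid motion.

The cell energies are extended to all small $x$, compatible or not. To evaluate $\Phi_\ell$ or $\Psi_\ell$, put $g_\ell$ equal to the identity and place every other cell by multiplying links, first along $b_1$ and then along $b_2$. Derivatives of a product of $O(R)$ links grow only polynomially in $R$. Hence a lattice sum of such functions, each vanishing with its gradient at zero, is smooth near zero in the norm $\|x\|$. Its Hessian has exponentially decaying matrix elements.

\section{Analytical results}
\label{Results}

Fix a finite nonempty set $J$ of bonds. For each $j\in J$ choose $s_j^*(\varphi)$ to be $s^*(\varphi)$ or $s^*(\varphi+\pi)$, and put $s^*_j=0$ for $j\notin J$. A single bond gives the mode of Ref.~\cite{CDLR}.

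\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H1), (H2) and $ar_0\ge4/3$. Let $I$ be a compact subset of $(\omega_{\rm L},\omega_0)$ containing none of the points $\omega_0/n$, $n=2,3,\dots$. There is $\varepsilon_0>0$ such that, for all $|\varepsilon|\le\varepsilon_0$ and $\omega\in I$, the equations of motion have an exact solution of period $2\pi/\omega$ with the following properties.}

(i) \emph{Uniformly in $j$ and $t$, $r_j(t)=r_0+s_j^*(\omega t)+O(\varepsilon)$, and $c_j,n_j$ differ from their time averages by $O(\varepsilon)$.}

(ii) \emph{The oscillation amplitudes of the atoms decay exponentially with the distance from $J$.}

(iii) \emph{The mean configuration, defined by Eq.~(\ref{ansatz}), has $\|x\|=O(\varepsilon)$. Also $|Y_\ell-Y_{\ell'}|=(1+O(\varepsilon))|\ell-\ell'|$ uniformly in $\ell,\ell'$, so distant parts of the sheet stay apart.}

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (H1) and (H2). Solutions as in Theorem 1 also exist in two other regimes.}

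(a) Stiff bonds. \emph{The masses, $D$, $\Phi$, $\Psi$ and $\varepsilon$ are arbitrary and fixed. The ratio $\omega/\omega_0$ lies in a compact subset of $(0,1)$ containing no $1/n$, and $a$ is large enough. The errors are $O(a^{-2})$ in (i) and $O(a^{-1})$ in (iii).}

(b) Heavy carbon atoms. \emph{In Eq.~(\ref{E}), $c_j$ denotes the carbon position instead of the center of mass. Put $m=m_{\rm H}$, and let $\omega_{\rm L}$ be the highest frequency of the rigid-bond lattice with clamped carbons. The conditions on $ar_0$ and $I$ are as in Theorem 1. Then it suffices that $\varepsilon$ and $m_{\rm H}/m_{\rm C}$ be small, with $m_{\rm H}$ fixed. The errors are $O(|\varepsilon|+\sqrt{m_{\rm H}/m_{\rm C}})$.}

\subsection{Static energy}

The first step replaces the nonconvex static energy by a locally convex functional that gives the same forces.

\medskip\noindent\textbf{Lemma 1.} \emph{There is a smooth functional $G$ on a ball $\|x\|<\rho_0$ with $G(0)=0$, $G'(0)=0$ and $G''(0)\ge2\gamma>0$, such that}
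\begin{equation}
G(\tilde x)-G(x)=\sum_\ell\big[\Phi_\ell(\tilde x)-\Phi_\ell(x)\big] \label{same}
\end{equation}
\emph{whenever $x$ and $\tilde x$ are compatible and differ in finitely many entries.}

\medskip\noindent\emph{Proof. Step 1: linearized compatibility.} Let $L(k)$ be the Fourier symbol of $Z'(0)$, and put $\Delta_i=e^{{\rm i}k\cdot b_i}-1$. Linearizing (\ref{compat}) shows that $\ker L(k)$ is given by
\[
\Delta_1\vartheta_2-\Delta_2\vartheta_1=0,\qquad
\Delta_1u_2-\Delta_2u_1+\vartheta_1\times b_2-\vartheta_2\times b_1=0.
\]
For $k\neq0$ these equations have rank 6, so the kernel has dimension 10. A cell has 10 degrees of freedom, and only infinitesimal rigid motions have zero linearized strain. These are not Bloch waves with $k\ne0$. Thus $\ker L(k)$ consists exactly of the linearized strains of Bloch waves.

For $k=0$ the rank is 3 and the kernel has dimension 13. For any symmetric $S,B$ and any $p$, consider the displacement
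\begin{equation}
(S\xi-zB\xi,\ \tfrac12\xi\cdot B\xi)+p \label{uniform}
\end{equation}
of the center at $(\xi,z)$, with tilts $\mp B\xi$ of $n_{\ell,\pm}$ in addition to those in $p$. A lattice translation changes this field by an infinitesimal rigid motion, so its linearized strain is constant. The field is itself rigid only if $S=B=0$ and $p=0$. Since $3+3+7=13$, the triples $(S,B,p)$ are coordinates on $\ker L(0)$.

If $\det B=0$, the sheets of (H2) with parameters $(\eta S,\eta B,\eta p)$ form a smooth curve of constant compatible strains. Its tangent at $\eta=0$ is $v=(S,B,p)$. Such vectors span $\ker L(0)$.

\emph{Step 2: the linear term.} By (H2), $\Phi_\ell'(0)$ vanishes on these tangents, and hence on $\ker L(0)$. So there is $\lambda\in\mathbb R^6$ such that the linear part $\Lambda_\ell$ of $\Phi_\ell-\lambda\cdot Z_\ell$ vanishes on all constant fields. Equivalently, $\sum_\ell\Lambda_\ell(x)=0$ for finitely supported $x$. Therefore
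\[
G_0(x)=\sum_\ell\big[\Phi_\ell(x)-\Phi_\ell(0)-\lambda\cdot Z_\ell(x)-\Lambda_\ell(x)\big]
\]
is smooth, has $G_0'(0)=0$, and satisfies (\ref{same}). Let $Q_0(k)$ be the symbol of $G_0''(0)$. Along the curves of Step 1, $Z_\ell$ and $\Lambda_\ell$ vanish, so the energy per cell rises by $\frac12\eta^2Q_0(0)[v]+O(\eta^3)$. By (H2), $Q_0(0)[v]>0$ for every nonzero $v\in\ker L(0)$ with $\det B=0$.

\emph{Step 3: Gaussian curvature.} Finsler's theorem \cite{Finsler} states that if $Q,P$ are real quadratic forms on a finite-dimensional space, and $Q>0$ on the nonzero vectors where $P=0$, then $Q+\mu P$ is positive definite for some real $\mu$. Thus some $Q_0(0)+\mu\det B$ is positive on $\ker L(0)$. We show that the term $\mu\det B$ can be added without changing the forces.

The centers $c_{\ell,+}$ form a triangulated surface. Let $K_\ell(x)$ be $2\pi$ minus the sum of the six angles at $c_{\ell,+}$. The angles of each triangle add up to $\pi$. Hence $\sum K_\ell$ takes equal values on compatible fields that differ in finitely many entries.

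Take $|b_i|=1$ and let $z_1,\dots,z_6$ be the heights of the neighbors above the central vertex. The function $K_\ell$ is even in the heights and vanishes when they do. Expanding the cosines of the angles gives, to second order in the displacements,
\[
K_\ell=\frac2{\sqrt3}\sum_{n=1}^6\Big(z_nz_{n+1}-\frac12z_n^2\Big).
\]
For the field (\ref{uniform}), $4z_n=B_1+B_2+(B_1-B_2)\cos(2\pi n/3+\psi)$, where $B_1,B_2$ are the eigenvalues of $B$ and $\psi$ is a constant. The expression then equals $(\sqrt3/2)\det B$.

Consequently, $G_1=G_0+(\mu/\sqrt3)\sum K_\ell$ satisfies (\ref{same}) and $G_1'(0)=0$, and its Hessian symbol $Q_1(0)$ is positive on $\ker L(0)$. Now apply (\ref{same}) to finitely supported displacements of the reference state. It shows that $Q_1(k)$, evaluated on the strains of Bloch waves, is the force-constant form. By (H1) and Step 1, $Q_1(k)$ is positive on $\ker L(k)$ for $k\ne0$ as well.

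\emph{Step 4: penalty.} Put $G=G_1+\tau\sum|Z_\ell|^2$, which still satisfies (\ref{same}). Its Hessian symbol is $Q_1(k)+2\tau L(k)^*L(k)$. If this were not uniformly positive for any $\tau$, there would be $k_n$ and unit vectors $v_n$ with
\[
Q_1(k_n)[v_n]+2n|L(k_n)v_n|^2\le1/n.
\]
The symbols are continuous. A limit point would have $|v|=1$, $L(k)v=0$ and $Q_1(k)[v]\le0$, which contradicts Step 3. \hfill$\square$

\subsection{Bending of a vibrating bond}

A vibrating bond has a time-dependent moment of inertia, which could create a resonance with the bending modes. The next inequality rules this out above $\omega_{\rm L}$. Angle brackets denote the average over $\varphi$, and primes on functions of $\varphi$ denote derivatives.

\medskip\noindent\textbf{Lemma 2.} \emph{If $ar_0\ge4/3$ and $0\le\kappa<1$, every even $2\pi$-periodic $\alpha\in H^1$ with $\langle\alpha\rangle=0$ satisfies}
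\[
\big\langle(r_0+s^*)^2\alpha'^2\big\rangle\ge r_0^2\langle\alpha^2\rangle .
\]

\noindent\emph{Proof.} Put $y=as^*>-\ln2$ and $\beta=1/(ar_0)$, so that $r_0+s^*=r_0(1+\beta y)>0$. We first prove
\begin{equation}
\int_0^\pi\frac{v^2}{(1+\beta y)^2}\le\int_0^\pi v'^2\qquad\text{for }v\in H^1_0(0,\pi). \label{dual}
\end{equation}
The left side is convex in $\beta$, and the case $\beta=0$ is Wirtinger's inequality. So it suffices to take $\beta=3/4$.

Let $f=\sin\varphi\,(1-\kappa\cos\varphi)^{-1/2}$. Direct calculation gives
\[
-\frac{f''}f=\frac14+\frac3{4(1-\kappa^2)e^{2y}},\qquad
(1-\kappa^2)e^{2y}=2e^y-1-\frac{\kappa^2\sin^2\varphi}{1-\kappa^2}.
\]
Therefore
\[
-\frac{f''}f\ge\frac{e^y+1}{4e^y-2}=\frac1{1+3\tanh(y/2)}\ge\frac1{(1+3y/4)^2}.
\]
For $y\ge0$ the last step uses $\tanh(y/2)\le y/2$. For $-\ln2<y<0$ it uses $3\tanh(y/2)\le3y/2+|y|^3/8$ and $|y|^3/8\le9y^2/16$. For compactly supported $v$ we have $\int[v'^2+(f''/f)v^2]=\int f^2(v/f)'^2\ge0$. Equation (\ref{dual}) follows by density.

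Now take $v(\varphi)=\int_0^\varphi\alpha$, which vanishes at $0$ and $\pi$. The Cauchy--Schwarz inequality and (\ref{dual}) give
\[
\int_0^\pi\alpha^2=-\int_0^\pi\alpha'v\le\Big(\int_0^\pi(1+\beta y)^2\alpha'^2\Big)^{1/2}\Big(\int_0^\pi\alpha^2\Big)^{1/2},
\]
which is the claim. \hfill$\square$

\subsection{Proof of Theorem 1}

\emph{Step 1: the action.} We seek the motion in the form
\begin{equation}
c_j=g_\ell\big(P_j+\zeta_j(\varphi)\big),\quad n_j=F_\ell\,\nu_\pm\big(\theta_j+\alpha_j(\varphi)\big),\quad r_j=r_0+s_j(\varphi). \label{ansatz}
\end{equation}
The quantities $g_\ell,P_j,\theta_j$ are static, as in (\ref{frame}), and have strain $x$. The functions $w=(\zeta,\alpha,s)$ are even and $2\pi$-periodic, with $\langle\zeta_j\rangle=0$ and $\langle\alpha_j\rangle=0$. They form a Hilbert space with norm $\|w\|^2=\sum_j\|w_j\|_{H^1}^2$.

Any nearby even periodic motion of a cell has a unique representation (\ref{ansatz}), depending smoothly on the motion. Indeed, $g_\ell$ and $P_j$ are fixed by $\langle c_{\ell,\pm}\rangle$ and the direction of $\langle n_{\ell,+}\rangle$. Then $\theta_{\ell,-}$ is the mean in-plane part of $F_\ell^Tn_{\ell,-}$.

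Define
\begin{align}
\mathcal A_\varepsilon(x,w)=G(x)&+\sum_\ell\big\langle\Phi_\ell(x,w)-\Phi_\ell(x,0)+\varepsilon\Psi_\ell(x,w)\big\rangle+\sum_j\big\langle U(s_j)-T_j\big\rangle, \label{action}\\
T_j&=\tfrac12\omega^2\big[M|\zeta_j'|^2+ms_j'^2+m(r_0+s_j)^2|\partial_\varphi\nu_\pm(\theta_j+\alpha_j)|^2\big].\nonumber
\end{align}
The part of $\Phi_\ell(x,w)$ linear in $w$ has zero average, and $\Psi_\ell$ vanishes with its gradient at the origin. Also $\max_\varphi|w_j|\le C\|w_j\|_{H^1}$. Hence the sums converge, and $\mathcal A_\varepsilon$ is smooth for small $x$, small $\alpha$ and positive bond lengths.

Put $w^*=(0,0,(s_j^*))$. For \emph{every} small $x$,
\begin{equation}
\partial_w\mathcal A_0(x,w^*)=0,\qquad \mathcal A_0(x,w^*)=G(x)+\text{const}. \label{decoupled}
\end{equation}
The derivative in $s$ vanishes by the Morse equation. The derivatives in $\zeta$ and $\alpha$ vanish because a constant force is paired with a variation of zero mean.

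\emph{Step 2: nondegeneracy.} The Hessian $\partial_w^2\mathcal A_0(0,w^*)$ splits into a $(\zeta,\alpha)$ block and one block for each $s_j$. By the definition of $\omega_{\rm L}$, the first block is at most
\[
\sum_j\Big\langle\omega_{\rm L}^2\big(M|\zeta_j|^2+mr_0^2|\alpha_j|^2\big)-\omega^2\big(M|\zeta_j'|^2+m(r_0+s_j^*)^2|\alpha_j'|^2\big)\Big\rangle .
\]
By Wirtinger's inequality and Lemma 2, this is at most
\[
-(\omega^2-\omega_{\rm L}^2)\sum_j\big\langle M|\zeta_j'|^2+m(r_0+s_j^*)^2|\alpha_j'|^2\big\rangle .
\]
So the block is uniformly negative definite.

For $j\notin J$, the $s_j$ block multiplies the $n$th harmonic by $m(\omega_0^2-n^2\omega^2)$, $n\ge0$. It is invertible from $H^1$ to $H^{-1}$ by nonresonance.

For $j\in J$, the block is $m\omega^2\partial_\varphi^2+U''(s_j^*)$, a Fredholm operator of index zero. The even solutions of its homogeneous equation are spanned by
\[
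\partial_\kappa s_j^*+\omega^{-1}(d\omega/d\kappa)\,\varphi\,\partial_\varphi s_j^* .
\]
This function is unbounded because $d\omega/d\kappa\ne0$, so the block is invertible. Thus the whole Hessian has a bounded inverse. The same calculation applies when $J$ is empty.

\emph{Step 3: reduction and minimization.} The implicit function theorem gives a smooth solution $w(x,\varepsilon)$ of $\partial_w\mathcal A_\varepsilon=0$ for all small $x$ and $\varepsilon$. By (\ref{decoupled}), $w(x,0)=w^*$. The reduced action
\[
W_\varepsilon(x)=\mathcal A_\varepsilon\big(x,w(x,\varepsilon)\big)
\]
therefore satisfies $W_0=G+\text{const}$. By Lemma 1 and continuity, there is $\rho>0$ such that, for small $\varepsilon$,
\[
W_\varepsilon''(x)\ge\gamma\quad\text{for }\|x\|\le\rho,\qquad \|W_\varepsilon'(0)\|\le C|\varepsilon| .
\]
The constants are locally uniform in $\omega$, hence uniform on $I$.

On this ball $W_\varepsilon$ is convex and continuous, so it is weakly lower semicontinuous. The compatible fields in the ball form a weakly compact set, because each $Z_\ell$ depends on finitely many entries. The set contains $0$. Hence $W_\varepsilon$ attains its minimum on it at some $x$. From $W_\varepsilon(x)\le W_\varepsilon(0)$ we get $\frac12\gamma\|x\|^2\le C|\varepsilon|\|x\|$. Thus
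\begin{equation}
\|x\|+\|w(x,\varepsilon)-w^*\|\le C'|\varepsilon|. \label{small}
\end{equation}
In particular, $\|x\|<\rho$ for small $\varepsilon$.

\emph{Step 4: equations of motion.} Since $x$ is compatible, (\ref{ansatz}) defines a motion of the sheet. Vary the motion of one cell by an even periodic function with a small parameter $\eta$. This gives a smooth curve $(x_\eta,w_\eta)$ in which $x_\eta$ is compatible and only finitely many entries change. By (\ref{same}), the change of $\mathcal A_\varepsilon$ along the curve is minus the change of the time-averaged Lagrangian. Since $\partial_w\mathcal A_\varepsilon=0$,
\[
\frac d{d\eta}\mathcal A_\varepsilon(x_\eta,w_\eta)\Big|_{\eta=0}=\frac d{d\eta}W_\varepsilon(x_\eta)\Big|_{\eta=0}=0,
\]
where the last equality holds because $\eta=0$ is a minimum. The first variation in odd directions vanishes by time reversal. So Lagrange's equations hold weakly for every unit. They hold classically because the forces are continuous and the mass matrix is smooth and positive. Property (i) follows from (\ref{small}).

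\emph{Step 5: localization.} Put $\tilde w=w-\langle w\rangle$. Let $\mathcal F(v)$ be the gradient of $\mathcal A_\varepsilon(x,\langle w\rangle+v)$ on the space of zero-mean $v$. Then $\mathcal F(\tilde w)=0$. Also $\mathcal F(0)=0$, because a static configuration exerts no oscillating force. Hence
\[
\mathsf H\tilde w=0,\qquad \mathsf H=\int_0^1\mathcal F'(\eta\tilde w)\,d\eta .
\]
Let $\mathsf H_0$ be the corresponding Hessian at $x=0$, $w=0$. It is invertible for small $\varepsilon$, by Step 2 with $J$ empty.

The cell blocks of both operators decay exponentially in $|\ell-\ell'|$, uniformly in $\ell$. Since $x_\ell$ and $w_j$ tend to zero at infinity, the blocks of $\mathsf H-\mathsf H_0$ tend to zero as $\ell\to\infty$ with $\ell-\ell'$ fixed. The rows of $\mathsf H-\mathsf H_0$ outside a large disk therefore form an operator $\mathsf H_1$ of small norm. Thus $\mathsf H_0+\mathsf H_1$ is invertible, and $(\mathsf H_0+\mathsf H_1)\tilde w$ has finite support.

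Following Combes and Thomas \cite{CT}, conjugate by the weight $e^{\chi\min(|\ell|,N)}$. This changes $\mathsf H_0+\mathsf H_1$ by $O(\chi)$ in norm, uniformly in $N$. For small $\chi>0$ the weighted norm of $\tilde w$ is therefore bounded independently of $N$. Letting $N\to\infty$ proves (ii).

\emph{Step 6: global shape.} By the definition of the links,
\[
|F_{\ell+b_i}-F_\ell|+|Y_{\ell+b_i}-Y_\ell-F_\ell b_i|\le C|x_\ell| .
\]
Take a block of $N\times N$ cells containing $\ell\neq\ell'$, with $N\le C|\ell-\ell'|$, and interpolate $F$ and $Y$ piecewise linearly. Let $\bar F$ be the mean of $F$ on the block. The two-dimensional Sobolev--Poincar\'e inequality gives $\|F-\bar F\|_{L^4}\le CN^{1/2}\|x\|$. In particular, $\bar F$ is within $C\|x\|$ of a rotation. Morrey's inequality, applied to $Y_\ell-\bar F\ell$, then gives
\[
|Y_\ell-Y_{\ell'}-\bar F(\ell-\ell')|\le CN\|x\| .
\]
Together with (\ref{small}), this proves (iii). \hfill$\square$

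\subsection{Proof of Theorem 2}

Steps 3--6 use only the smooth dependence of the action on the small parameters, Eq.~(\ref{decoupled}), and the invertibility established in Step 2. We check these after rescaling.

(a) Put $\delta=1/a$, $w=\delta\hat w$ and $\Omega=\omega/a$. The action (\ref{action}) is smooth in $(x,\hat w,\delta)$ up to $\delta=0$. There the sum over $\ell$ vanishes, since $\Psi_\ell(x,0)=0$. What remains is
\[
G(x)+\sum_j\Big\langle D(1-e^{-\hat s_j})^2-\tfrac12\Omega^2\big[M|\hat\zeta_j'|^2+m\hat s_j'^2+mr_0^2|d\nu_\pm(\theta_j)\hat\alpha_j'|^2\big]\Big\rangle .
\]
Equation (\ref{decoupled}) holds at $\hat w^*=aw^*$, which is independent of $a$. The $(\hat\zeta,\hat\alpha)$ block is minus the kinetic form and is negative definite. The $\hat s$ blocks are those of Step 2.

(b) Put $\delta=\sqrt{m_{\rm H}/m_{\rm C}}$ and $\zeta=\delta\hat\zeta$. The kinetic term becomes
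\[
T_j=\tfrac12m_{\rm H}\omega^2\Big[|\hat\zeta_j'|^2+\big|\delta\hat\zeta_j'+\partial_\varphi\big((r_0+s_j)\nu_\pm(\theta_j+\alpha_j)\big)\big|^2\Big].
\]
The action is smooth in $(\delta,\varepsilon)$, and (\ref{decoupled}) holds at $\delta=\varepsilon=0$. There $\hat\zeta$ enters only through a negative definite kinetic term. The $\alpha$ and $s$ blocks are treated as in Step 2, with the carbons clamped. \hfill$\square$

\section{Discussion}
\label{Discussion}

The results can be compared with the DFT data of Ref.~\cite{CDLR}. That study gives $a=1.80$~\AA$^{-1}$ and $r_0=1.117$~\AA, so $ar_0\approx2.0$, well above $4/3$. Its lower band ends at 41.7~THz, and its stretching band is centered near 83~THz. With these values for $\omega_{\rm L}$ and $\omega_0$, none of the excluded points $\omega_0/n$, $n\ge2$, lies in the gap. The stretching band is only about 2~THz wide, which is consistent with weak coupling between the bonds.

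Let $A$ be half the range of an excited bond length. Equation (\ref{morse}) gives $\kappa=\tanh(aA)$ for an isolated bond. By Theorem 1(i),
\begin{equation}
\omega=\omega_0\,{\rm sech}(aA)+O(\varepsilon).
\end{equation}
This is the law fitted in Ref.~\cite{CDLR}, with the reduced mass in place of the hydrogen mass. Here it is derived for the infinite lattice. The amplitude need not be small, and in Theorem 2(a) the bond energy $D\kappa^2$ can be arbitrarily close to the dissociation energy.

Relative to Aubry's theorem \cite{Aubry}, the assumptions of a harmonic acoustic lattice and of nonzero sound velocities are both removed. No substrate, tension or mirror symmetry is used to keep the sheet flat. The static problem is a real one: since $\langle s^*\rangle>0$, a stretch--bend term in $\Psi$ exerts a mean bending moment on the sheet. Minimization over strains avoids any need to bound the resulting heights or slopes.

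The theorems have limits. The thresholds for $\varepsilon$, $a$ and $m_{\rm H}/m_{\rm C}$ have not been evaluated, and they depend on $J$ and on the distance from resonances and gap edges. It is therefore not proved that a particular DFT energy surface lies within them. Algebraically decaying electrostatic forces are not included. Uniqueness and dynamical stability are not addressed. The long-lived modes found in Ref.~\cite{CDLR} inside the lower phonon band are not covered either.

\section{Conclusions}
\label{Conclusions}

Exactly periodic DBs and finite DB clusters were proved to exist in an infinite free-standing graphane sheet, for a general class of stable, rotation-invariant many-body potentials with Morse C--H bonds. Every nonresonant frequency in the gap is realized at sufficiently weak coupling, for any masses. Sufficiently stiff bonds give DBs at any coupling.

Within this class, the modes seen in small simulation cells thus have nonradiating counterparts in the infinite sheet, despite its flexural phonons. A natural next step is to bound the thresholds for a computed energy surface of graphane.

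\end{document}
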